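# Exact Many-Body Coherent Destruction of Tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodic modulation of the self-interaction of $N$ bosons in a double well can limit tunneling to a prescribed number $k$ of particles exactly, with no high-frequency approximation. For even $N$ this is possible at every driving frequency $\omega$. For odd $N$ it is possible if and only if $\omega<v(N+1)/[2(k+1)]$, where $v$ is the tunneling rate. For $1\ll k\ll N$ the $k$ bosons can be transferred with certainty in a time that approaches the quantum speed limit. A single waveform can also serve a whole range of particle numbers.

---

Coherent destruction of tunneling (CDT) [1] is a basic tool for steering quantum dynamics with periodic fields, and it has been observed with light and with cold atoms [2]. Gong, Morales-Molina, and Hänggi [3] found a many-body version. When the self-interaction of a two-mode Bose-Einstein condensate oscillates rapidly, a zero of a Bessel function stops the tunneling once a chosen number of bosons have crossed. This effect has led to proposals for waveguide arrays [4], NOON states [5], and triple wells [6], and the underlying occupation-dependent tunneling has been measured in optical lattices [7].

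The number-selective blockade has so far been a property of a time-averaged Hamiltonian. Exact finite-frequency results exist for noninteracting particles [8] and for recurrences of the kicked top [9], but they do not select a number of particles. Controllability theorems for collective spins [10] leave the control time unrestricted, so they do not tell which frequencies are possible. Here we allow higher harmonics in the drive and determine all frequencies at which many-body CDT can be exact. The answer is a new odd-even effect with a sharp threshold. We also overcome two other limitations of the monochromatic scheme: it slows down the allowed tunneling, and it requires $N$ to be known precisely.

Consider the model of Ref. [3], with $\hbar=1$ and constant $v>0$,

$$H(t)=vJ_x+g(t)J_z^2, \tag{1}$$

where $J_x=(a_L^\dagger a_R+a_R^\dagger a_L)/2$ and $J_z=(a_L^\dagger a_L-a_R^\dagger a_R)/2$. The interaction has a given mean $g_0$ and a finite number of harmonics,

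$$g(t)=g_0+\sum_{m\ge1}g_m\cos(m\omega t+\phi_m). \tag{2}$$

The period is $T=2\pi/\omega$ and the Floquet operator is $F$. Let $|j\rangle$ be the state with $j$ bosons in the right well. Parity exchanges $|j\rangle$ and $|N-j\rangle$ and commutes with $H$.

Fix $k\ge0$ with $N\ge2k+2$, and let $Q$ project onto $|0\rangle,\dots,|k\rangle$. We speak of *exact CDT of order $k$* if

$$[F,Q]=0,\qquad \langle k|F|0\rangle\ne0. \tag{3}$$

Then $k$ bosons can leave the left well, but the probability that more have left is zero after any number of periods. By parity, $F$ has the three-block form that Ref. [3] obtains approximately, with $k+1$ exactly degenerate opposite-parity doublets.

Our results involve two times,

$$T_c=\begin{cases}0,&N\text{ even},\\[2pt] \dfrac{4\pi(k+1)}{v(N+1)},&N\text{ odd},\end{cases}\qquad t_0=\frac2v\arcsin\sqrt{\frac kN}. \tag{4}$$

The second is the time in which free tunneling moves $k$ bosons on average. We prove the following.

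(i) For any $g_0$, some drive (2) gives exact CDT of order $k$ if and only if $T>T_c$. The drive can then be chosen so that the probability of leaving the range of $Q$ stays below any preassigned $\delta>0$ at all times, including those between multiples of $T$.

(ii) Let $1\le k\le N/4$. Let $T_*$ be the infimum of the periods that allow exact CDT with complete transfer, $|\langle k|F|0\rangle|=1$. Then, with an absolute constant $C$,

$$\max(t_0,T_c)\le T_*\le T_c+(1+Ck^{-1/6})\,t_0. \tag{5}$$

Since $T_c/t_0=O(\sqrt{k/N})$, we have $T_*/t_0\to1$ for $1\ll k\ll N$.

(iii) Take any finite set of particle numbers, each with $N\ge2k+4$ and $T>T_c$. Then one drive gives exact CDT of order $k$ for all of them. If $g_0=0$ and $k\ge1$, it can be chosen so that, after one and the same number of periods, exactly $k$ bosons have tunneled for every $N$ in the set.

We first explain why odd $N$ has a threshold. The states $|j\rangle$ form a chain whose link $j\leftrightarrow j+1$ has strength $vb_j$, with

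$$b_j=\tfrac12\sqrt{(N-j)(j+1)}.$$

For $N=2n-1$ the center of this chain is a link. Identify each parity sector with the half chain $|0\rangle,\dots,|n-1\rangle$ through the basis $(|j\rangle\pm|N-j\rangle)/\sqrt2$. The sector Hamiltonians are

$$H_\pm=H_0(t)\pm cP,\qquad P=|e\rangle\langle e|,\qquad c=vn/2, \tag{6}$$

where $|e\rangle=|n-1\rangle$ and $H_0$ is $H$ restricted to the half chain. No modulation can change their difference.

We count eigenphases, as in Sturm theory [11]. Let $U_\lambda(t)$ be the propagator of $H_0+\lambda P$, and set $W(\lambda)=U_{-c}^\dagger(T)U_\lambda(T)$ for $|\lambda|\le c$. Then

$$\frac{dW}{d\lambda}=-iW\Gamma,\qquad \Gamma=\int_0^TU_\lambda^\dagger PU_\lambda\,dt. \tag{7}$$

The matrix $\Gamma$ has trace $T$ and is positive definite. Indeed, a solution whose amplitude on $|n-1\rangle$ vanishes at all times must, by the Schrödinger equation, vanish on $|n-2\rangle$, and so on along the chain.

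The unitary $W$ is analytic in $\lambda$, so its eigenvalues $e^{-i\theta_a}$ and normalized eigenvectors $\psi_a$ can be chosen analytic [12], with $\theta_a(-c)=0$. Equation (7) gives $d\theta_a/d\lambda=\langle\psi_a|\Gamma|\psi_a\rangle>0$. Hence all $n$ phases $\theta_a(c)$ are positive, and their sum is $2cT$.

A state that starts and ends in the left half chain has the same image in both sectors, so it is fixed by $W(c)$. Exact CDT therefore requires $k+1$ phases of at least $2\pi$. Since $k+1<n$, this gives $2cT>2\pi(k+1)$, which is $T>T_c$. The argument holds for every integrable $g(t)$. For example, at the frequency $\omega=40v$ used in Ref. [3], no waveform gives exact CDT for odd $N$ from 3 to 79.

We now develop the theory for the converse. Let $dA/dt=g$. Then $F=e^{-iA(T)J_z^2}U(T)e^{iA(0)J_z^2}$, where $U(t)$ is generated by

$$H_f=v\sum_{j=0}^{N-1}b_jf_{d_j}(t)\,|j\rangle\langle j+1|+\text{H.c.},\qquad d_j=N-1-2j, \tag{8}$$

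with $f_d=e^{idA(t)}$. The diagonal factors in $F$ affect neither Eq. (3) nor transition probabilities.

More generally, call $f$ *admissible* if $f_d(t)=\int e^{idA}\mu_t(dA)$ for probability measures $\mu_t$ on $[0,2\pi)$. Always $f_0=1$ and $f_{-d}=f_d^*$. Call $f$ *weak* if $\sum_{d>0}|f_d|\le1/2$. A weak $f$ is admissible, with density $[1+2\,\mathrm{Re}\sum_{d>0}f_de^{-idA}]/2\pi$. Thus each link with $d_j>0$ can be pulsed separately, together with its mirror image, and with any phase.

The central step is the following statement. *Let $T_c<T'<T$, and let $V(t)$ be the propagator of any admissible $f$ on $[T',T]$, with $V(T')=1$. Then there is a drive (2) for which*

$$U(T)Q=e^{i\theta}V(T)Q \tag{9}$$

*holds exactly, for some real $\theta$. Moreover, $U(t)Q$ can be kept arbitrarily close to $Q$ for $t\le T'$ and to $V(t)Q$ afterwards.* The interval $[0,T']$ is used to cancel all corrections to averaging. We need three standard tools of control theory.

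(a) *An admissible evolution is a uniform limit of true evolutions* [13]. Divide $[0,T]$ into $L$ equal cells. In each cell let $A(t)$ run through the quantile function of the cell average of $\mu_t$. Then $\int_0^t(e^{idA}-f_d)\,dt'$ vanishes at the cell boundaries and is $O(1/L)$ everywhere. An integration by parts in Duhamel's formula shows that the propagators differ by $O(1/L)$. Next replace $A(t)-g_0t$ by its Fejér sums, which converge in $L^1$ and give drives of the form (2).

This also works for families. Suppose that $f$ is weak on $[0,T']$ and depends there continuously, in $L^1$, on a parameter in a closed ball. Quantile functions and Fejér sums preserve this continuity, and Fejér sums converge uniformly on compact subsets of $L^1$. The approximation is therefore continuous and uniform in the parameter.

(b) *Nondegenerate zeros persist.* Let $E_0$ be a smooth map between real spaces of equal dimension, with $E_0(0)=0$ and invertible Jacobian $K$ at $0$. On a small closed ball, every continuous $E$ that is uniformly close enough to $E_0$ has a zero. This follows from Brouwer's theorem applied to $x\mapsto x-K^{-1}E(x)$.

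(c) *Small rotations can be made in any given time.* Suppose that some pulse generators generate the Lie algebra of a compact connected matrix group $G$. Then $\dim G$ of them, with repetitions, can be chosen so that $(t_1,t_2,\dots)\mapsto\cdots e^{t_2X_2}e^{t_1X_1}$ has an invertible differential at a point arbitrarily near $0$ [14]. Append the inverse of the pulse sequence at that point. By the inverse function theorem, every element near $1\in G$ is then produced by pulses that depend continuously on it. On a small enough neighborhood their total area is as small as we wish, so they fit as weak pulses into any given interval.

For even $N=2n$ these tools suffice. The parity sectors have dimensions $n+1$ and $n$, and $H_f$ is traceless in each. All propagators therefore lie in $G=SU(n+1)\times SU(n)$. The link pulses generate the full algebra of either factor taken alone. The link to the central state $|n\rangle$ acts only on the first factor. Since $su(n+1)$ is simple, the pulses generate $su(n+1)\oplus0$, and hence the whole Lie algebra of $G$.

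Use (c) to produce $e^Z$ during $[0,T']$, for $Z$ in a small ball in this algebra. Follow it by $V$, and use (a) to approximate the result by true evolutions $U_Z$. The map $Z\mapsto\log[V^\dagger(T)U_Z(T)]$ is continuous and close to $Z\mapsto Z$. By (b) it has a zero, which proves Eq. (9) for even $N$.

For odd $N=2n-1$, the term $\pm cP$ must be compensated. We use a second-order expansion followed by a fixed-point argument, a strategy known from work on minimal control times [15]. Put $r=n-2$, so that $k\le r$. Introduce the weights $\eta_r=\epsilon$ and $\eta_l=\epsilon^2$ for $l<r$. For unitaries $Y_\pm$ on the half chain, let $W=Y_-^\dagger Y_+$ and define, for $j\le k$ and $l\le r$,

$$X_j^\pm=\frac{\langle e|Y_\pm|j\rangle}{\eta_j},\qquad D_{lj}=\frac{i\langle l|W-1|j\rangle}{2c\,\eta_l\eta_j}.$$

With the same index ranges, we impose

$$X_j^\pm=0,\qquad D_{lj}=0\ \ (l>k),\qquad D_{lj}+D_{jl}^*=0\ \ (l\le k), \tag{10}$$

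$$\langle l|Y_+|j\rangle=0\ \ (l>j),\qquad \mathrm{Im}\,\frac{\langle j|Y_+|j\rangle}{\langle0|Y_+|0\rangle}=0\ \ (j\ge1). \tag{11}$$

If $Y_\pm$ are close to the identity on $|0\rangle,\dots,|r\rangle$, these conditions imply $Y_\pm Q=e^{i\theta}Q$. To see this, note that Eq. (10) gives $(W-1)Q=S+|e\rangle\langle\chi|$, where $S=QSQ$ is Hermitian. Multiplying by $\langle e|Y_-$ yields $\langle e|Y_-|e\rangle\langle\chi|=0$, so $\chi=0$. On the range of $Q$, the matrix $1+S$ is then unitary, Hermitian, and close to $1$. Hence $S=0$ and $Y_+Q=Y_-Q$. By Eq. (11), these common orthonormal columns form a triangular matrix, which must be diagonal, and their phases are equal.

We solve Eq. (10) first for an auxiliary system on $[0,T']$, in which $|e\rangle$ couples directly to every other state:

$$\tilde H_\pm=\pm cP+\sum_{l\le r}\eta_l\left[y_l(t)|e\rangle\langle l|+\text{H.c.}\right]. \tag{12}$$

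Choose $T_c<\tau_1<\tau<T'$, and let the $y_l$ be continuous on $[0,\tau]$ and zero afterwards. Write the amplitude on $|e\rangle$, for the initial state $|l\rangle$, as $\eta_l\alpha_l^\pm$. Eliminating the other amplitudes gives

$$(i\partial_t\mp c)\,\alpha_l^\pm=y_l-i\sum_{m\le r}\eta_m^2\,y_m(t)\int_0^ty_m^*\alpha_l^\pm\,dt', \tag{13}$$

with $\alpha_l^\pm(0)=0$. The last term vanishes uniformly as $\epsilon\to0$. For the propagators $Y_\pm$ of Eq. (12) we have $dW/dt=-2ic\,Y_-^\dagger PY_+$, and so

$$X_j^\pm=\alpha_j^\pm(T'),\qquad D_{lj}=\int_0^{T'}(\alpha_l^-)^*\alpha_j^+\,dt. \tag{14}$$

Take the limit $\epsilon\to0$. For $j\le k$ set $y_j=\ddot z_j+c^2z_j$, with $z_j$ smooth and compactly supported in $(0,\tau)$. Then $\alpha_j^\pm=-(i\partial_t\pm c)z_j$, so $X_j^\pm=0$. Integration by parts gives $D_{lj}=-\int y_l^*z_j\,dt$. For $l\le k$ this equals

$$B(z_l,z_j)=\int\left(\dot z_l^*\dot z_j-c^2z_l^*z_j\right)dt. \tag{15}$$

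Here the threshold appears again. Because $\tau_1>T_c=\pi(k+1)/c$, the form $B$ is negative definite on the span of $\sin(m\pi t/\tau_1)$, $m=1,\dots,k+1$, on $[0,\tau_1]$. After smoothing and orthonormalization we obtain $u_0,\dots,u_k$, compactly supported in $(0,\tau_1)$, with $B(u_l,u_j)=-\delta_{lj}$. Narrow real bumps $\varphi_0,\dots,\varphi_k$ with disjoint supports in $(\tau_1,\tau)$ can be normalized so that $B(\varphi_l,\varphi_j)=\delta_{lj}$. Therefore

$$z_j=u_j+\varphi_j\ \ (j\le k),\qquad y_l=0\ \ (l>k) \tag{16}$$

solves Eq. (10) in the limit.

This zero is nondegenerate with respect to three groups of parameters. First, adding multiples of $e^{ict}$ and $e^{-ict}$ to $y_j$ on $[0,\tau]$ changes $X_j^\pm$ through an invertible Gram matrix. Second, setting $y_l=\sum_jx_{lj}\varphi_j$ for $l>k$ gives $D_{lj}=-x_{lj}^*\int\varphi_j^2\,dt$. Third, adding $\sum_{l\le k}x_{lj}\varphi_l$ to $z_j$, with a Hermitian matrix $x$, gives $D_{lj}+D_{jl}^*=2x_{lj}$ to first order. The second and third variations leave the other conditions unchanged. The Jacobian is thus block triangular and invertible. We restrict these parameters to a small ball.

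The actual chain can imitate Eq. (12). Its links $j<r$ generate $SU(n-1)$ on $|0\rangle,\dots,|r\rangle$, act equally in both sectors, and commute with $P$. Divide $[0,\tau]$ into $M$ equal cells. In the $\nu$th cell, let $\tilde y_l$ be the value of $y_l$ at its start, except that $(-1)^\nu\Lambda$ is added to $\tilde y_r$. The constant $\Lambda$ exceeds all values of $|y_r|$, so $\tilde y_r$ stays away from zero. Let $R=1+O(\epsilon)$ be the plane rotation in $SU(n-1)$ with

$$\langle r|R=\kappa\Big[\langle r|+\epsilon\sum_{l<r}\frac{\tilde y_l}{\tilde y_r}\langle l|\Big],\qquad \kappa=1+O(\epsilon^2).$$

For small $\epsilon$, tool (c) lets us apply $R$ in the first fraction $1/M$ of the cell and $R^{-1}$ in the last. In between, we switch on the link $\epsilon\tilde y_r|e\rangle\langle r|+\text{H.c.}$

The propagator over the cell is exactly that of Eq. (12), with $y_l$ replaced by $\kappa\tilde y_l$ in the middle and by zero in the margins. These step functions are bounded. Their time integrals tend uniformly to those of $y_l$ when first $\epsilon\to0$ and then $M\to\infty$. By Eqs. (13) and (14), $X$ and $D$ approach their limiting values uniformly on the parameter ball.

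During $[\tau,T']$ we use (c) once more, to apply $e^Z\in SU(n-1)$. This leaves $X$ and $D$ unchanged. Let $Z$ range over a small ball in the span of the off-diagonal generators for the pairs $(l,j)$ in Eq. (11) and of $i(|j\rangle\langle j|-|0\rangle\langle0|)$, $1\le j\le k$. As $\epsilon\to0$, Eq. (11) becomes a condition on $e^Z$ alone, with a nondegenerate zero at $Z=0$.

Now fix $M$ large and then $\epsilon$ small. Append $V$, and use (a) to approximate the whole family by true evolutions. Take $Y_\pm$ to be the sector components of $V^\dagger(T)U(T)$. The left sides of Eqs. (10) and (11) are then continuous in the parameters and as close as we wish to a map with a nondegenerate zero. By (b) they vanish for some drive, which proves Eq. (9) for odd $N$.

For either parity of $N$, the pulses on $[0,T']$ have arbitrarily small total area, and the states in the range of $Q$ are stationary without them. This gives the stated closeness of $U(t)Q$. To obtain (i), let $V$ consist of small pulses on the links $0,\dots,k-1$ in turn. Then $V(t)$ commutes with $Q$ and $\langle k|V(T)|0\rangle\ne0$. Each period ends exactly in the range of $Q$, so the small leakage within a period never accumulates.

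Let us now turn to the speed of the allowed tunneling. Let $\bar j$ be the mean population of the right well, and suppose that $|f_{d_j}|\le f_{\max}$ on the accessible links. The Cauchy-Schwarz inequality gives

$$\frac{d\bar j}{dt}\le2vf_{\max}\sum_jb_j|\psi_j\psi_{j+1}|\le vf_{\max}\sqrt{\bar j(N-\bar j)}. \tag{17}$$

Moving $k$ bosons thus takes at least $t_0/f_{\max}$. With $f_{\max}=1$, and together with (i), this proves the lower bound in Eq. (5).

For comparison, the effective Hamiltonian of Ref. [3] has $f_d=\mathcal J_0(dg_1/\omega)$, where $x=d_kg_1/\omega$ is a zero of the Bessel function $\mathcal J_0$. Both $\mathcal J_0$ and $\mathcal J_0'$ are $O(x^{-1/2})$. For $k\le N/4$, the open links therefore have $f_{\max}=O(\min\{x^{-1/2},x^{1/2}k/N\})=O(\sqrt{k/N})$. Whichever zero is used, that scheme misses the speed limit by a factor of order at least $\sqrt{N/k}$.

By Eq. (9), the upper bound in Eq. (5) requires only an admissible transfer $|0\rangle\to|k\rangle$ with $f_{d_k}=0$ and duration at most $(1+Ck^{-1/6})t_0$. A weak pulse rotates link $j$ by any angle up to $\pi/2$ within the time $\pi/(vb_j)$. A succession of such pulses takes at most $2\pi t_0$, which settles $k<27$.

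For larger $k$ we prescribe a moving wave packet and read the couplings off the continuity equation, in the manner of inverse engineering [16]. Put $w=\lfloor k^{1/3}\rfloor$ and $\ell=w^2$, so that $3\ell\le k$. Let $\rho(x)=e^{-x^2/w}$ for $|x|<\ell$, and zero otherwise. Define

$$p(x)=\int_{x-1}^x\rho(x')\,dx',\qquad h(x)=\frac{\rho(x)}{2\sqrt{p(x)\,p(x+1)}}, \tag{18}$$

with $h=0$ for $|x|\ge\ell$. We have $\partial_sp(j-s)=\rho(j-1-s)-\rho(j-s)$. Consequently $\psi_j\propto(-i)^j\sqrt{p(j-s)}$ solves the Schrödinger equation in the variable $s$ exactly, with coupling $h(j-s)$ on link $j$.

We move the packet from $s=2\ell$ to $s=k-\ell$, so that link $k$ stays closed. It is prepared from $|0\rangle$ by single pulses on the first $3\ell$ links, and collected into $|k\rangle$ by single pulses on the last $2\ell$ open links. These two stages take the time $O(w/(v\sqrt N))=O(k^{-1/6})\,t_0$.

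To find the duration of the motion, put $\beta=\sqrt{s(N-s)}$ and write, for $0\le j\le k$,

$$\frac{\beta\,h(j-s)}{b_j}=\gamma(j-s)+\xi_j,\qquad \gamma(x)=\Big(1-\frac{|x|}{\ell}\Big)_+\frac{x/w}{\sinh(x/w)}. \tag{19}$$

We realize each term as a moment of a positive measure. Both factors of $\gamma$ have nonnegative Fourier transforms. By Poisson summation, the sequence

$$d\mapsto\sum_{m\in\mathbb Z}\gamma\big((d-md_s)/2\big),\qquad d_s=N-1-2s,$$

consists of the moments of a positive measure. Since $d_k\ge2\ell$ and $2d_s-(N-1)\ge2\ell$, this measure has mass $1$, and its moment at $d_j$ is $\gamma(j-s)$ for $j\le k$.

For the remainder, with Euclidean norm $\|\xi\|$, use the density

$$\frac{1}{2\pi\|\xi\|}\Big|\,\|\xi\|+\sum_{j<k}\xi_je^{-id_jA}\Big|^2,$$

or zero if $\xi=0$. Its mass is $2\|\xi\|$. Its moment at $d_j$ is $\xi_j$ for all $j\le k$, including $\xi_k=0$, because the difference frequencies are at most $2k-2<d_k$. The normalized sum of the two measures thus gives an admissible $f$ that produces the motion, with

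$$dt=\frac{1+2\|\xi\|}{v\sqrt{s(N-s)}}\,ds. \tag{20}$$

It remains to bound $\xi$. Let $x=j-s$. For $|x|\le\ell-1$,

$$2h(x)=\prod_\pm\Big[\int_0^1e^{(\pm2xu-u^2)/w}du\Big]^{-1/2}=\frac{x/w}{\sinh(x/w)}\,\big[1+O(1/w)\big].$$

Also $\beta/(2b_j)=1+O((1+|x|)/\ell)$, because $s\ge2\ell$. Hence $\xi_j=O\big(w^{-1}(1+|x|/w)^2e^{-|x|/w}\big)$, and these links contribute $O(w^{-1/2})$ to $\|\xi\|$.

At most two further links, with $\ell-1<|x|<\ell$, contribute. For such positive $x$ we have $p(x)\ge\frac12\rho(x)e^{(x-1)/w}$ and $p(x+1)\ge\rho(x)(\ell-x)/(4w)$. Since $h$ is even, both links have $\xi_j=O\big(\sqrt w\,e^{-w/2}(\ell-|x|)^{-1/2}\big)$. The integral of this bound over a unit interval of $s$ is exponentially small in $w$. Integrating Eq. (20) therefore gives at most $[1+O(w^{-1/2})]\,t_0$, which proves (ii). For $1\ll k\ll N$, removing all number fluctuations from the tunneled cloud costs asymptotically no extra time.

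Finally, consider a condensate whose particle number is uncertain. For $k\ge1$, no static Hamiltonian of the form (8) can give CDT of order $k$ for both $N$ and $N-2$. The zero $f_{N-1-2k}=0$ that stops the first system after $k$ bosons stops the second after $k-1$. The exact dynamics can tell the two systems apart, because the link with label $d$ has

$$b^2=\frac{(N+1)^2-d^2}{16}, \tag{21}$$

which differs for different $N$.

A pulse with label $d$ has the generators $\bigoplus_Nb\,\sigma_{x}$ and $\bigoplus_Nb\,\sigma_{y}$, where the Pauli matrices act on that link in the parity sectors. Their nested commutators give $\bigoplus_Nb^{2m+1}\sigma_{x,y}$ for all $m\ge0$. By the Vandermonde determinant, linear combinations isolate each $N$. Tool (c) thus applies to the product over $N$ of the groups used above, and all small rotations can be chosen independently for each $N$. Even $N$ involves only odd labels and odd $N$ only even labels, so the two constructions can run at the same time.

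The only shared control is the link $r\leftrightarrow e$, which has $d=2$ for every odd $N$. It forces $y_r^{(N)}=b_r^{(N)}y$ with a common function $y$, and we scale $\Lambda$ in the same way. This does no harm. For odd $N\ge2k+4$ we have $r>k$, so $y=0$ in Eq. (16). Take common times $\tau_1,\tau,T'$, and choose the bumps $\varphi_j^{(N)}$ disjoint for all $j$ and $N$. Varying $y$ within their span then changes all $D_{rj}^{(N)}$ independently. The joint Jacobian is invertible, and Eq. (9) holds for all $N$ with one drive.

For $k=0$ we take $f_d=0$ for $d>0$ on $[T',T]$. For $k\ge1$ and a large integer $q$, tool (c) lets us choose

$$V(T)Q=\exp\Big[-\frac{i\pi}{2q}\big(|0\rangle\langle k|+|k\rangle\langle0|\big)\Big]Q \tag{22}$$

for every $N$ in the set. This gives Eq. (3). If $g_0=0$, then $F$ and $U(T)$ are conjugate by a diagonal unitary, so $|\langle k|F^q|0\rangle|=1$. This completes the proof of (iii).

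Modulating the interaction alone can thus extract a definite number of atoms from a condensate whose size fluctuates over a finite range, with no bias between the wells. Our statements are exact within the two-mode model. The proofs do not bound the number or size of the harmonics, nor the number $q$ of periods, and an experiment would have to keep the drive from exciting higher modes. The threshold concerns strict confinement and does not exclude small leakage or individual level crossings at higher frequencies. Strict confinement, however, depends sharply on the parity of $N$: restricting the tunneling to one boson is possible at every frequency for $N=10$, but for $N=11$ precisely when $\omega<3v$.

---

[1] F. Grossmann, T. Dittrich, P. Jung, and P. Hänggi, Phys. Rev. Lett. **67**, 516 (1991); M. Grifoni and P. Hänggi, Phys. Rep. **304**, 229 (1998).

[2] G. Della Valle *et al.*, Phys. Rev. Lett. **98**, 263601 (2007); E. Kierig *et al.*, Phys. Rev. Lett. **100**, 190405 (2008).

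[3] J. Gong, L. Morales-Molina, and P. Hänggi, Phys. Rev. Lett. **103**, 133002 (2009).

[4] S. Longhi, arXiv:1111.3492.

[5] G. Watanabe and H. Mäkelä, arXiv:1203.2792.

[6] X. Luo *et al.*, arXiv:1502.06027.

[7] F. Meinert *et al.*, Phys. Rev. Lett. **116**, 205301 (2016); for the theory see Á. Rapp, X. Deng, and L. Santos, Phys. Rev. Lett. **109**, 203005 (2012).

[8] M. M. Dignam and C. M. de Sterke, Phys. Rev. Lett. **88**, 046806 (2002); S. Longhi, arXiv:1403.1976.

[9] A. Anand, J. Davis, and S. Ghose, Phys. Rev. Research **6**, 023120 (2024).

[10] I. H. Deutsch and P. S. Jessen, arXiv:0909.4506; J. Chen, H. Zhou, C. Duan, and X. Peng, Phys. Rev. A **95**, 032340 (2017).

[11] V. I. Arnold, Funct. Anal. Appl. **19**, 251 (1985).

[12] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chap. II.

[13] This is the relaxation method; see A. A. Agrachev and Yu. L. Sachkov, *Control Theory from the Geometric Viewpoint* (Springer, 2004), Chap. 8.

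[14] This is the main lemma in the proof of the Rashevskii-Chow theorem; see A. Agrachev, D. Barilari, and U. Boscain, *A Comprehensive Introduction to Sub-Riemannian Geometry* (Cambridge University Press, 2019), Sec. 3.2.

[15] J.-M. Coron, C. R. Math. Acad. Sci. Paris **342**, 103 (2006); K. Beauchard and M. Morancey, arXiv:1208.5393; M. Morancey, arXiv:1211.1177.

[16] D. Guéry-Odelin *et al.*, Rev. Mod. Phys. **91**, 045001 (2019).
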